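# The first and second Hochschild cohomology of an arbitrary cluster-tilted algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assem, Redondo and Schiffler computed $\mathrm{HH}^1$ of a tame cluster-tilted algebra. We remove the tameness hypothesis, determine $\mathrm{HH}^1$ as a Lie algebra, and give a closed formula for its dimension. In doing so we prove the conjecture of Assem, Bustamante, Igusa and Schiffler that the relation bimodule of a tilted algebra is a direct sum of pairwise orthogonal bricks. We also compute $\mathrm{HH}^2$ of every cluster-tilted algebra.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Let $\Delta$ be a finite connected acyclic quiver with $n\ge2$ vertices, let $H=k\Delta$, and let $T=T_1\oplus\dots\oplus T_n$ be a basic tilting $H$-module. Put
$$C=\operatorname{End}_H(T),\qquad E=\operatorname{Ext}^2_C(DC,C),\qquad B=C\ltimes E .$$
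Every connected cluster-tilted algebra other than $k$ has this form [ABS].

Choose a presentation $C=kQ/I$ and a minimal system of relations $R$. The quiver of $B$ is $Q$ with one new arrow $\gamma_\rho$ for each $\rho\in R$. The relations of $B$ are the cyclic derivatives of $W=\sum\rho\gamma_\rho$ [ABS, K2]. A relation is *strongly minimal* if its set of paths is minimal among those of the nonzero elements of the ideal. Two numbers are attached to these choices.

* $n_{B,C}$ is the number of classes of new arrows, where two arrows are identified if they occur in a common strongly minimal relation having one new arrow in each term [ARS].
* $N_W$ is the number of classes of cycles of $W$, where two cycles are identified if they share an arrow [ABDLS, ABTV].

### Known results

For $B$ schurian [AR] or tame [ARS, Theorem 1.1], there is an exact sequence of vector spaces
$$0\to k^{n_{B,C}}\to \mathrm{HH}^1(B)\xrightarrow{\ \varphi\ } \mathrm{HH}^1(C)\to0. \tag{1}$$
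In general $\varphi$ is onto [ABIS, AGST], and its kernel is $\mathrm H^1(C,E)\oplus\operatorname{End}_{C^e}E$ [ARS, Proposition 5.5].

Conjecture 4.6 of [ABIS] states that the indecomposable summands of $E$ are pairwise orthogonal bricks. The tame case follows from [ARS], and [ABIS] also quotes the case of constricted $C$ from an early version of that paper. Assem, Bustamante, Trepode and Valdivieso [ABTV] proved the conjecture and computed $\mathrm{HH}^1(B)$ for cyclically oriented $B$. For general $B$ they obtained the bound $\dim \mathrm{HH}^1(B)\ge\dim \mathrm{HH}^1(C)+N_W$. Ladkani [L] computed all Hochschild cohomology groups in finite representation type, where $\mathrm{HH}^2(B)=0$.

### New results

For $X$ indecomposable in $D^b(H)$, let $\tau X\to Z(X)\to X\to\tau X[1]$ be the Auslander–Reiten triangle. Say that $X$ *lies over* the vertex $v$ if $X\cong\tau^qP_v[s]$ for some $q,s\in\mathbb Z$, where $P_v=e_vH$. Regular modules lie over no vertex. We use the following notation.

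* $c(T)$ is the number of indecomposable summands of $\bigoplus_iZ(T_i)$, counted with multiplicity, that are not summands of $T$.
* $\Delta_T$ is the full subquiver of $\Delta$ on the vertices over which no $T_i$ lies.
* $b(\Delta_T)$ is its first Betti number: arrows minus vertices plus connected components.

Set
$$m=c(T)-|\Delta_1|+b(\Delta_T).$$
A *bypass* is a pair $(a,p)$ consisting of an arrow $a$ and a parallel path $p\ne a$.

**Theorem A.** *For every $\Delta$ and $T$:*

1. $\mathrm H^1(C,E)=0$.
2. $\operatorname{End}_{C^e}E\cong k^m$ *as algebras. Thus $E$ is a direct sum of $m$ pairwise orthogonal bricks.*
3. *The kernel of $\varphi$ is central of dimension $m$, and $\varphi$ splits as a map of Lie algebras.*

*Consequently $\mathrm{HH}^1(B)\cong \mathrm{HH}^1(k\Delta)\times k^m$ as Lie algebras, and*
$$\dim \mathrm{HH}^1(B)=1-n+c(T)+b(\Delta_T)+\#\{\text{bypasses of }\Delta\}.$$

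**Theorem B.** *One always has $N_W\le n_{B,C}\le m$. Every tilted algebra $C$ has a presentation and a system of strongly minimal relations for which $N_W=n_{B,C}=m$. With this choice, (1) holds without any hypothesis on $B$.*

Equality of $N_W$, $n_{B,C}$ and the number of summands of $E$ is also asserted in [ABTV, §2]. Since the first two numbers can depend on $R$ (see §8), we give an independent proof that specifies the choices. We do not claim equality for every presentation.

**Theorem C.** *There is an isomorphism of vector spaces $\mathrm{HH}^2(B)\cong \mathrm{HH}^1(k\Delta_T)$. In particular, $\mathrm{HH}^2(B)=0$ if and only if the underlying graph of $\Delta_T$ is a forest.*

The proofs rest on the fact that $E$ is the transpose of the bimodule $\Omega$ of noncommutative differentials of $C$. We show that endomorphisms of $\Omega$ are detected on the objects $Z(T_i)$, which can be studied over $H$.

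## 2. Preliminaries and the vanishing of $\mathrm H^1(C,E)$

Modules are finite-dimensional right modules, and paths compose from left to right.

Let $A$ be a basic algebra that is triangular, meaning that its quiver is acyclic. Both $C$ and $H$ are triangular. Write $A=S\oplus J$, with $S=\bigoplus ke_i$ and $J$ the radical, and let $\varepsilon:A\to S$ be the projection. Put $P_i=e_iA$, $I_i=D(Ae_i)$ and
$$\Omega_A=\ker(A\otimes_SA\to A),\qquad da=1\otimes a-a\otimes1 .$$
The bimodule $\Omega_A$ is projective on each side. Composition with $d$ identifies $\operatorname{Hom}_{A^e}(\Omega_A,M)$ with the space $\operatorname{Der}_S(A,M)$ of derivations vanishing on $S$.

The tilted algebra $C$ has a minimal bimodule resolution [H2]
$$0\to F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}F_0=C\otimes_SC\to C\to0 .$$
Here $F_1$ and $F_2$ are sums of bimodules $Ce_i\otimes e_jC$ such that $Q$ has a nontrivial path from $i$ to $j$. Write $\Omega=\Omega_C=\operatorname{coker}d_2$ and $(-)^*=\operatorname{Hom}_{C^e}(-,C^e)$. Since $\operatorname{Hom}_k(DC,C)=C\otimes C$, we have
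$$E=\operatorname{Ext}^2_{C^e}(C,C^e)=\operatorname{coker}d_2^*=\operatorname{Tr}\Omega .$$

For $X\in D^b(A)$ put $X^\vee=\operatorname{RHom}_A(X,A)$. Then $\nu X=D(X^\vee)$ is the Serre functor, and $\tau=\nu[-1]$ [H1].

The equivalence $-\otimes^L_CT:D^b(C)\to D^b(H)$ sends $P_i$ to $T_i$. By [Ric], the functor
$$\Phi=T^\vee\otimes_C^L-\otimes^L_CT:\ D^b(C^e)\to D^b(H^e)$$
is an equivalence compatible with derived tensor products, with $\Phi C\cong H$ and $\Phi(DC)\cong DH$. In particular $\mathrm{HH}^2(C)=0$. Moreover $\mathrm{HH}^1(C)\cong \mathrm{HH}^1(H)$ as Lie algebras [K1].

**Lemma 2.1.**

(a) *$\operatorname{End}_{C^e}E\cong(\underline{\operatorname{End}}_{C^e}\Omega)^{\rm op}$, where the underline means modulo maps factoring through projectives. The number of indecomposable summands of $E$ equals the number of nonprojective indecomposable summands of $\Omega$.*

(b) $\operatorname{Hom}_{C^e}(E,C)=0=\operatorname{Ext}^1_{C^e}(E,C)$.

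(c) $\mathrm H^1(C,E)=0$.

(d) $E\otimes_CE=0$.

*Proof.* (a) The transpose is a duality of stable categories [AB]. Also $E^*=\ker d_2=0$. So $E$ has no projective summand, and no nonzero endomorphism of $E$ factors through a projective.

(b) Both $F_1^*$ and $F_2^*$ are sums of bimodules $Ce_j\otimes e_iC$ with a nontrivial path from $i$ to $j$. These have no nonzero maps to $C$, because $e_jCe_i=0$.

(c) The complex $\Theta_A=\operatorname{RHom}_{A^e}(A,A^e)[2]$ is the tensor inverse of $DA[-2]$. Hence $\Phi\Theta_C\cong\Theta_H$. The bimodule resolution of $H$ lies in degrees $-1,0$, while $\Theta_H[1]$ lies in degrees $\le-2$. Therefore
$$\operatorname{Hom}(C,\Theta_C[1])=\operatorname{Hom}(H,\Theta_H[1])=0.$$
Truncation gives a triangle $\Theta'\to\Theta_C\to E\to\Theta'[1]$ with $\Theta'$ in degrees $\le-1$. The resolution of $C$ lies in degrees $\ge-2$, so $\operatorname{Hom}(C,\Theta'[2])=0$. Thus $\operatorname{Hom}(C,E[1])=0$.

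(d) This is well known. We have $E\otimes_CE=H^0(\Theta_C\otimes^L_C\Theta_C)=\operatorname{Hom}(T,\tau^{-2}T[2])$. It vanishes because $\tau^{-2}T[2]$ is a sum of $H$-modules shifted by at least $2$. ∎

Part (c) is Theorem A(1).

## 3. Differentials and Auslander–Reiten triangles

Let $A$ be triangular. Let $X\in D^b(A)$ be *exceptional*: $\operatorname{End}X=k$ and $\operatorname{Hom}(X,X[j])=0$ for $j\neq0$. Its Auslander–Reiten triangle is
$$\tau X\xrightarrow{y}Z\xrightarrow{z}X\to\nu X,$$
where the last map spans $\operatorname{Hom}(X,\nu X)\cong k$.

Applying $\operatorname{Hom}(X,-)$ gives $\operatorname{Hom}(X,Z[j])=0$ for all $j$. By Serre duality, $\operatorname{Hom}(Z,\nu X[j])=0$ for all $j$. Hence composition with $z$ is a bijection
$$\operatorname{End}Z\xrightarrow{\sim}\operatorname{Hom}(Z,X), \tag{2}$$
and there is an exact sequence
$$k\cdot 1_Z\to\operatorname{End}Z\xrightarrow{\lambda\mapsto z\lambda y}\operatorname{Hom}(\tau X,X)\to0. \tag{3}$$

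Put $\mathbb D_i(A)=\operatorname{Hom}_{A^e}(\Omega_A,Ae_i\otimes e_iA)$. Since $A\otimes_SA=\bigoplus_i Ae_i\otimes e_iA$, multiplication induces an exact sequence
$$0\to\operatorname{End}_{A^e}\Omega_A\to\bigoplus_i\mathbb D_i(A)\xrightarrow{\ \mu\ }\operatorname{Der}_S(A,A). \tag{4}$$
Write $g_i\in\mathbb D_i(A)$ for the components of an endomorphism $g$ of $\Omega_A$.

The map $d$ identifies $J$ with $S\otimes_A\Omega_A$ as a right module, and with $\Omega_A\otimes_AS$ as a left module. So $g$ induces a right-linear endomorphism $g^r$ and a left-linear endomorphism $g^l$ of $J$. They are nilpotent if $g$ is nilpotent, and idempotent if $g$ is idempotent. Explicitly,
$$g_i(dx)=-g^l(x)\otimes e_i\quad(x\in Je_i),\qquad g_i(dx)=e_i\otimes g^r(x)\quad(x\in e_iJ). \tag{5}$$

**Lemma 3.1.** *Let $Z_i=Z(P_i)$.*

(a) *There is a linear isomorphism $\mathbb D_i(A)\cong\operatorname{End}Z_i$. It preserves degrees if $A$ is graded with $S$ in degree $0$.*

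(b) *If $g\in\operatorname{End}_{A^e}\Omega_A$ is nilpotent, then $g_i$ corresponds to a nilpotent endomorphism of $Z_i$.*

(c) *The multiplicity of $Ae_i\otimes e_jA$ as a summand of $\Omega_A$ equals that of $P_j$ as a summand of $Z_i$.*

*Proof.* Let $e_i^*\in I_i$ be the functional with $e_i^*(e_i)=1$ and $e_i^*(Je_i)=0$. Then $Z_i$ is the complex $\kappa:P_i\to I_i$ in degrees $0,1$, with $\kappa(e_i)=e_i^*$. Its cohomology is $H^0=e_iJ$ and $H^1=D(Je_i)$.

Let $K=I_i\otimes_A\Omega_A$, the kernel of $I_i\otimes_SA\to I_i$. Decompose
$$I_i\otimes_SA=P_i\oplus P',\qquad P'=\bigoplus_{j\ne i}I_ie_j\otimes e_jA .$$
Let $p:K\to P_i$ and $p':K\to P'$ be the projections, and let $\pi:P'\to I_i$ be multiplication. Then $(p,-\pi)$ is a quasi-isomorphism from $Z'=(K\xrightarrow{p'}P')$ to $Z_i$.

Since $Ae_i\otimes P_j=\operatorname{Hom}_k(I_i,P_j)$, adjunction and the projection $Z'\to K$ give
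$$\operatorname{Hom}_{A^e}(\Omega_A,Ae_i\otimes P_j)\cong\operatorname{Hom}_A(K,P_j)\longrightarrow\operatorname{Hom}_{D^b(A)}(Z_i,P_j). \tag{6}$$
Write $\hat\theta:K\to P_j$ for the adjoint of $\theta$. The map (6) is onto because $P'$ is projective, and its kernel is the image of $\operatorname{Hom}(P',P_j)$.

(a) Triangularity gives $\operatorname{Hom}(P',P_i)=0$, so (6) is bijective for $j=i$. Combine it with (2). In the graded case all maps used have degree $0$.

(b) Define a module map $h:P'\to I_i$ by $h(\xi\otimes e_j)=-\xi\circ g^l$ for $\xi\in I_ie_j=D(e_jAe_i)$. We claim that $hp'=\kappa\hat g_i$.

A module map $K\to I_i$ is determined by restricting it to $Ke_i$ and evaluating at $e_i$. The space $Ke_i$ is spanned by the elements $\xi\otimes dx$ with $\xi\in I_ie_j$ and $x\in e_jJe_i$. We have $p'(\xi\otimes dx)=\xi\otimes x$. By (5), both maps give $-\xi(g^lx)$ on such an element. This proves the claim.

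Thus $(\hat g_i,h):Z'\to Z_i$ is a chain map, and $g_i$ corresponds to $\lambda=(\hat g_i,h)(p,-\pi)^{-1}$. This endomorphism acts as $g^r$ on $H^0$ and as $D(g^l)$ on $H^1$. Both actions are nilpotent, so $\lambda$ is nilpotent by Fitting's lemma.

(c) The bimodule $Ae_i\otimes e_jA$ has endomorphism ring $k$. Its multiplicity in $\Omega_A$ is therefore the rank of the pairing
$$\operatorname{Hom}_{A^e}(\Omega_A,Ae_i\otimes e_jA)\times e_i\Omega_Ae_j\to k,\qquad(\theta,\omega)\mapsto(\varepsilon\otimes\varepsilon)\theta(\omega).$$
This pairing vanishes for $\omega\in J\Omega_A$. So we may restrict to $\omega=dx$ with $x\in e_iJe_j=\operatorname{Hom}(P_j,Z_i)$. Through the surjection (6), the pairing becomes composition
$$\operatorname{Hom}(Z_i,P_j)\times\operatorname{Hom}(P_j,Z_i)\to\operatorname{End}P_j=k.$$
The rank of this pairing is the multiplicity of $P_j$ in $Z_i$. ∎

### A trace map

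We use a variant of the Hattori–Stallings trace. There is an adjunction
$$\operatorname{Hom}_{D(A^e)}(U,\operatorname{Hom}_k(Y,X))\cong\operatorname{Hom}_{D(A)}(Y\otimes^L_AU,X). \tag{7}$$
Since $Y^\vee\otimes X=\operatorname{Hom}_k(\nu Y,X)$, it gives an isomorphism, natural in $X$ and $Y$,
$$\operatorname{Hom}(\tau Y,X)\cong\operatorname{Hom}_{D(A^e)}(A,Y^\vee\otimes X[1]). \tag{8}$$
Composing with the evaluation $X^\vee\otimes X\to A$ defines
$$t_X:\operatorname{Hom}(\tau X,X)\to \mathrm{HH}^1(A).$$

For $u:X\to Y$, the two evaluations $Y^\vee\otimes X\to A$, through $1\otimes u$ and through $u^\vee\otimes1$, agree. Hence
$$t_Y(u\psi)=t_X(\psi\circ\tau u)\qquad\text{for all }\psi:\tau Y\to X. \tag{9}$$
Taking $X=\tau Y$ and $\psi=1$ gives $t_Y(u)=t_{\tau Y}(\tau u)$. A shift changes evaluation only by a sign. So $\operatorname{Im}t_X$ is unchanged when $X$ is replaced by $\tau^qX[s]$.

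For $X=P_i$, evaluation is multiplication. Thus $\operatorname{Im}t_{P_i}$ is the image of $\mu(\mathbb D_i(A))$ in $\mathrm{HH}^1(A)$.

Finally, $\Phi$ sends $Ce_i\otimes e_jC$ to $T_i^\vee\otimes T_j$, and it sends multiplication to evaluation. It therefore gives identifications
$$\mathrm H^1(C,Ce_i\otimes e_jC)\cong\operatorname{Hom}(\tau T_i,T_j),\qquad \mathrm{HH}^1(C)\cong \mathrm{HH}^1(H). \tag{10}$$
These are natural for maps between summands of $T$. For $i=j$ they turn the map induced by $\mu$ into $t_{T_i}$.

## 4. Computations over $H$

Give the arrows of $\Delta$ the distinct degrees $1,3,9,\dots$. For an arrow $a$ and a parallel path $p$, let $\partial_{a,p}$ be the derivation sending $a$ to $p$ and the other arrows to $0$. These derivations form a basis of $\operatorname{Der}_S(H,H)$.

The degree of $\partial_{a,p}$ is $\deg p-\deg a$. It is $0$ if $p=a$. If $(a,p)$ is a bypass, then $a$ does not occur in $p$. By uniqueness of balanced ternary expansions, distinct bypasses have distinct nonzero degrees. The inner derivations $\operatorname{ad}S$ have degree $0$.

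By [R1], every exceptional $H$-module has a basis whose coefficient quiver is a tree. It can therefore be graded. Fix a grading on each $T_i$. Then $C$ is graded with $S$ in degree $0$, and Hom spaces between graded complexes are graded. The equivalences and natural isomorphisms of §§2–3 preserve degrees. Two gradings of an exceptional object agree up to a degree shift, since the Hom space between them is one-dimensional.

Let $\alpha(X)$ be the number of indecomposable summands of $Z(X)$.

**Lemma 4.1.** *Let $X$ be a regular exceptional module. Then $\operatorname{End}Z(X)\cong k^{\alpha(X)}$, concentrated in degree $0$, and $t_X=0$.*

*Proof.* We adapt the argument of Happel and Ringel [HR, Lemma 4.1]. Let $0\ne f:\tau X\to X$. It is not invertible, since $\operatorname{Ext}^1(X,\tau X)\ne0=\operatorname{Ext}^1(X,X)$.

The functor $\tau$ is left exact and is an autoequivalence on regular modules. If $f$ were injective, the maps $\tau^qf$ for $q\ge0$ would give an infinite strictly descending chain of submodules of $X$. So $f$ is not injective. Dually, it is not surjective.

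Factor $f=\iota\pi$ through its image $L$. Since $H$ is hereditary, the map $\operatorname{Ext}^1(X/L,\tau X)\to\operatorname{Ext}^1(X/L,L)$ is onto. Lifting the extension $0\to L\to X\to X/L\to0$ yields an exact sequence
$$0\to\tau X\to L\oplus Y\to X\to0,\qquad Y\ne0,$$
whose components at $L$ are $\pi$ and $\iota$. It does not split, because $L$ is nonzero and shorter than both $X$ and $\tau X$. As $\operatorname{Ext}^1(X,\tau X)\cong k$, it is the almost split sequence up to a scalar. So $f$ is a scalar multiple of $z\eta y$ for an idempotent $\eta\in\operatorname{End}Z(X)$.

By (3), every element of $\operatorname{End}Z(X)$ is a linear combination of $1$ and one idempotent. This algebra thus has no nonzero nilpotent element, and so it is $k^{\alpha(X)}$. Its elements have at most two eigenvalues, so $\alpha(X)\le2$. It lies in degree $0$, because homogeneous elements of nonzero degree are nilpotent.

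It follows that $L$ is indecomposable with $\operatorname{End}L=k$. It is regular, being the image of a map between regular modules. A nonzero map $L\to\tau L$ would give a nonzero noninvertible endomorphism
$$\tau X\twoheadrightarrow L\to\tau L\hookrightarrow\tau X.$$
So $\operatorname{Ext}^1(L,L)=D\operatorname{Hom}(L,\tau L)=0$, and $L$ is exceptional. By (9) and induction on length, $t_X(f)=t_L(\pi\circ\tau\iota)=0$. ∎

**Lemma 4.2.** *Let $X$ lie over $v$.*

(a) $(\operatorname{End}Z(X))_0\cong k^{\alpha(X)}$ *as algebras.*

(b) *For $w\ne0$, the space $(\operatorname{End}Z(X))_w$ is one-dimensional if $w$ is the degree of a bypass $(a,p)$ with $v$ on $p$, endpoints included. Otherwise it is zero.*

(c) *$\operatorname{Im}t_X$ is spanned by the classes of all $\partial_{a,p}$ with $v$ on $p$, including those with $p=a$.*

*Proof.* We may assume $X=P_v$. A derivation $H\to He_v\otimes e_vH$ vanishing on $S$ can be prescribed freely on arrows, subject to their endpoints. So $\mathbb D_v(H)$ has a basis indexed by the parallel pairs $(a,p)$ with $v$ on $p$. The corresponding derivation sends $a$ to $p'\otimes p''$, where $p=p'p''$ is cut at $v$, and kills the other arrows. Its image under $\mu$ is $\partial_{a,p}$. This proves (c), and with Lemma 3.1(a) it proves (b).

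It also shows that $\dim(\operatorname{End}Z(P_v))_0$ is the number of arrows incident to $v$. On the other hand, as $H$ is hereditary,
$$Z(P_v)\cong\operatorname{rad}P_v\oplus(I_v/\operatorname{soc}I_v)[-1]$$
as graded objects. The right side has one graded indecomposable summand for each arrow incident to $v$. The projections onto these summands therefore span the degree-zero part. This proves (a). ∎

**Lemma 4.3.** *Let $(a,p)$ be a bypass. Let $\mathcal I$ be the set of $i$ such that $T_i$ lies over a vertex of $p$, and suppose $\mathcal I\ne\emptyset$. There is $j\in\mathcal I$ with the following property. For each $i\in\mathcal I$ there are homogeneous maps $\psi_i:\tau T_i\to T_j$ and $u_i:T_j\to T_i$ such that $t_{T_i}(u_i\psi_i)$ is a nonzero multiple of $[\partial_{a,p}]$.*

*Proof.* Since it has a bypass, $\Delta$ is not Dynkin. Let $v_0,\dots,v_r$ be the successive vertices of $p$, and put $\ell=r+1$. Define objects $X_s$, for $s\in\mathbb Z$, by
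$$X_s=P_{v_s}\quad(0\le s\le r),\qquad X_{s+\ell}=\tau X_s.$$

The arrows of $p$ give maps $f_s:X_{s+1}\to X_s$ for $0\le s<r$. By (8), the derivation sending $a$ to $e_{v_0}\otimes e_{v_r}$ and killing the other arrows gives a map $f_r:\tau P_{v_0}\to P_{v_r}$. Extend by $f_{s+\ell}=\tau f_s$, and put
$$x_s=f_sf_{s+1}\cdots f_{s+\ell-1}:\tau X_s\to X_s .$$
Then $t_{X_0}(x_0)=[\partial_{a,p}]$. By (9), $t_{X_s}(x_s)=[\partial_{a,p}]$ for every $s$.

We claim that
$$\operatorname{Hom}(X_{s'},X_s)\ne0\qquad\text{whenever }s'\ge s. \tag{11}$$
Let $\Pi$ be the preprojective algebra of $\Delta$, graded by the number of reversed arrows $b^*$. For $q\ge0$ one has $\operatorname{Hom}(\tau^qP_u,P_v)\cong e_v\Pi_qe_u$ [R2]. It therefore suffices to show that every path running along the cycle $pa^*$ is nonzero in $\Pi$.

Put $k$ at the vertices of this cycle and $0$ elsewhere. Let the arrows of the cycle act by $1$ and all other arrows by $0$. For each arrow $b$, at least one of $b,b^*$ acts by $0$, so this is a $\Pi$-module. All the paths in question act nontrivially on it. This proves (11).

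For $i\in\mathcal I$, either $T_i$ is preprojective and $T_i\cong X_{s_i}$ with $s_i\le r$, or $T_i$ is preinjective and $T_i\cong X_{s_i}[1]$ with $s_i>r$. Only one of the two kinds occurs, since $\operatorname{Ext}^1(X_{s'}[1],X_s)\neq0$ for $s\le r<s'$ by (11).

Moreover, for $s'\ge s+\ell$ we have
$$\operatorname{Ext}^1(X_s,X_{s'})=D\operatorname{Hom}(X_{s'},X_{s+\ell})\ne0.$$
So any two of the $s_i$ differ by less than $\ell$. Choose $j$ with $s_j$ maximal. Then $s_i\le s_j<s_i+\ell$, so $x_{s_i}$ factors through $X_{s_j}$ as a product of homogeneous maps. This gives $u_i$ and $\psi_i$. ∎

## 5. Proof of Theorem A

Consider (4) for $A=C$, and write $\mathbb D_i=\mathbb D_i(C)$. By Lemma 3.1(a), $\mathbb D_i\cong\operatorname{End}Z(T_i)$ as graded spaces.

**Step 1: the cokernel of $\mu$.** The $i$-th component of $1_\Omega$ is mapped to $\operatorname{ad}e_i$. So the image of $\mu$ contains the inner derivations $\operatorname{ad}S$. By (10),
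$$\operatorname{coker}\mu\cong \mathrm{HH}^1(H)\Big/\sum_i\operatorname{Im}t_{T_i}.$$
By Lemmas 4.1 and 4.2(c), we are dividing by the $\partial_{a,p}$ for which $p$ is not contained in $\Delta_T$. What remains is the span of the $\partial_{a,p}$ inside $\Delta_T$, modulo the inner derivations given by the vertices of $\Delta_T$. We obtain a graded exact sequence
$$0\to\operatorname{End}\Omega\to\bigoplus_i\mathbb D_i\xrightarrow{\ \mu\ }\operatorname{Der}_S(C,C)\to \mathrm{HH}^1(k\Delta_T)\to0. \tag{12}$$

**Step 2: degree zero.** We have
$$\dim\operatorname{Der}_S(C,C)_0=n-1+\dim \mathrm{HH}^1(H)_0=|\Delta_1|,\qquad \dim \mathrm{HH}^1(k\Delta_T)_0=b(\Delta_T).$$
By (12) and Lemmas 4.1 and 4.2(a), the algebra $(\operatorname{End}\Omega)_0$ has dimension
$$N=\sum_i\alpha(T_i)-|\Delta_1|+b(\Delta_T).$$

Suppose $g\in(\operatorname{End}\Omega)_0$ is nilpotent. By Lemma 3.1(b), each $g_i$ corresponds to a nilpotent element of $(\operatorname{End}Z(T_i))_0\cong k^{\alpha(T_i)}$. So $g=0$. It follows that $(\operatorname{End}\Omega)_0\cong k^N$ as algebras.

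Thus $\Omega$ is a sum of $N$ indecomposable graded bimodules. Indecomposable graded modules over a finite-dimensional algebra remain indecomposable when the grading is forgotten [GG]. By Lemma 3.1(c), exactly $\sum_i\alpha(T_i)-c(T)$ of the summands are projective. So $m$ of them are nonprojective. By Lemma 2.1(a), $E$ has $m$ indecomposable summands.

**Step 3: nonzero degrees.** We show that for $w\ne0$, every element of $(\operatorname{End}\Omega)_w$ factors through a projective bimodule.

By Lemmas 4.1 and 4.2(b), we may assume that $w$ is the degree of a bypass $(a,p)$ and that the set $\mathcal I$ of Lemma 4.3 is nonempty. The space $(\mathbb D_i)_w$ is one-dimensional for $i\in\mathcal I$ and zero otherwise. Also $\operatorname{Der}_S(C,C)_w\cong \mathrm{HH}^1(H)_w$ is one-dimensional, and $\mu$ is nonzero in degree $w$. Hence
$$\dim(\operatorname{End}\Omega)_w=|\mathcal I|-1 .$$

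Take $j,u_i,\psi_i$ from Lemma 4.3, and let $i\in\mathcal I\setminus\{j\}$. Regard $u_i$ as an element of $e_iCe_j$. Using (10), represent $\psi_i$ by a homogeneous map $\theta_i:\Omega\to Ce_i\otimes e_jC$. Let $g^{(i)}$ be the composite of $\theta_i$ with
$$Ce_i\otimes e_jC\to\Omega,\qquad x\otimes x'\mapsto x\,(du_i)\,x'=x\otimes u_ix'-xu_i\otimes x'.$$

Then $g^{(i)}$ has degree $w$ and factors through a projective. Its components outside $\{i,j\}$ vanish. Its $i$-th component represents $u_i\psi_i\ne0$. The $|\mathcal I|-1$ maps $g^{(i)}$ are therefore linearly independent, and so they span $(\operatorname{End}\Omega)_w$.

By Steps 2 and 3, $\underline{\operatorname{End}}\,\Omega$ is a quotient algebra of $k^N$. By Lemma 2.1(a), $\operatorname{End}_{C^e}E$ is a product of copies of $k$. There are $m$ copies, since $E$ has $m$ indecomposable summands. This proves Theorem A(2).

**Step 4: the Lie algebra.** Now give $C\subset B$ weight $0$ and $E$ weight $1$. The weight components of a derivation of $B$ are derivations.

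A derivation of weight $-1$ is a bimodule map $E\to C$, so it vanishes by Lemma 2.1(b). A derivation of weight $1$ is a derivation $C\to E$ extended by zero on $E$. It is inner, by Lemma 2.1(c) and $E^2=0$.

Hence $\mathrm{HH}^1(B)=\mathfrak g/\operatorname{ad}S$. Here $\mathfrak g$ consists of the pairs $(\delta,f)$ with $\delta\in\operatorname{Der}_S(C,C)$, $f\in\operatorname{End}_kE$ and
$$f(cxc')=\delta(c)xc'+cf(x)c'+cx\delta(c')\qquad(c,c'\in C,\ x\in E).$$
The map $\varphi$ is induced by $(\delta,f)\mapsto\delta$. Its kernel is $\operatorname{End}_{C^e}E$, because the centre of $C$ is $k$.

For $(\delta,f)\in\mathfrak g$, the map $g\mapsto[f,g]$ is a derivation of the associative algebra $\operatorname{End}_{C^e}E\cong k^m$. It is therefore zero, and so $\ker\varphi$ is central.

To split $\varphi$, compute $E=\mathrm H^2(C,C\otimes C)$ with Hochschild cochains relative to $S$. A derivation $\delta\in\operatorname{Der}_S(C,C)$ acts on these by the Lie derivative
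$$(L_\delta\sigma)(x,x')=(\delta\otimes1+1\otimes\delta)\sigma(x,x')-\sigma(\delta x,x')-\sigma(x,\delta x').$$
The bimodule structure of $E$ comes from the inner bimodule structure of $C\otimes C$. The Leibniz rule therefore gives $(\delta,L_\delta)\in\mathfrak g$. The map $\delta\mapsto(\delta,L_\delta)$ preserves brackets, and it sends $\operatorname{ad}s$ to $\operatorname{ad}s$ for $s\in S$. It induces a Lie algebra section of $\varphi$. This proves Theorem A(3).

The dimension formula follows from $\dim \mathrm{HH}^1(H)=1-n+|\Delta_1|+\#\{\text{bypasses}\}$. ∎

## 6. Proof of Theorem B

We first show that summands of $\Omega_A$ can be seen in a suitable presentation of $A$.

A *splitting* of a connected triangular algebra $A\neq k$ consists of:

* a presentation $A=kQ/I$;
* a quiver $\hat Q$ without isolated vertices, with a quiver morphism $f:\hat Q\to Q$ that is bijective on arrows;
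* an admissible ideal $\hat I\subset k\hat Q$ such that $f(\hat I)$ generates $I$.

Put $\hat A=k\hat Q/\hat I=\hat S\oplus\hat J$. This algebra is triangular, but it may be disconnected.

**Lemma 6.1.** *The bimodule $\Omega_{\hat A}$ has at least as many nonprojective indecomposable summands as $\Omega_A$.*

*Proof.* The algebra $A'=\bigoplus_{x,y\in\hat Q_0}e_{f(x)}Ae_{f(y)}$ is Morita equivalent to $A$. Call a pair $(x,y)$ of distinct vertices with $f(x)=f(y)$ a *jump*. Let $U$ be the $\hat S$-bimodule with the jumps as a basis.

A path of $Q$ from $f(x)$ to $f(y)$ lifts uniquely to an alternating sequence, from $x$ to $y$, of jumps and nontrivial paths of $\hat Q$. Dividing by $I$ amounts to dividing each path factor by $\hat I$. Thus, with tensor products over $\hat S$,
$$A'=\hat A\oplus(\hat A\otimes U'\otimes\hat A),\qquad U'=\bigoplus_{q\ge0}U\otimes(\hat J\otimes U)^{\otimes q}.$$

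The bimodule $\Omega_A$ has generators $da$ for the arrows $a$, and relations $d\rho$ for generators $\rho$ of $I$. The same holds for $\hat A$. So under the Morita equivalence, $\Omega_A$ corresponds to
$$\Omega'=A'\otimes_{\hat A}\Omega_{\hat A}\otimes_{\hat A}A'.$$
Since $\Omega_{\hat A}$ is projective on each side, the decomposition of $A'$ shows that $\Omega'$ restricts to the direct sum of $\Omega_{\hat A}$ and a projective $\hat A$-bimodule.

Let $M$ be a summand of the induced bimodule $\Omega'$. Then the multiplication map $A'\otimes_{\hat A}M\otimes_{\hat A}A'\to M$ splits. So if $M$ is nonprojective, its restriction is nonprojective. The Krull–Schmidt theorem finishes the proof. ∎

**Lemma 6.2.** *If $\Omega_A$ is decomposable, then $A$ has a splitting with $|\hat Q_0|=|Q_0|+1$.*

*Proof.* Let $g\neq0,1$ be an idempotent endomorphism of $\Omega_A$. It induces an idempotent $\bar g\ne0,1$ on the top $J/J^2$ of $\Omega_A$. Choose a basis of arrows consisting of eigenvectors of $\bar g$. By connectedness, some vertex $i$ is incident to arrows of both eigenvalues.

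Let $Je_i=L_0\oplus L_1$ and $e_iJ=M_0\oplus M_1$ be the eigenspace decompositions for $g^l$ and $g^r$, indexed by eigenvalue. Put $e=1-e_i$. Then $g_id$ restricts to a derivation $eAe\to Je_i\otimes e_iJ$. By (5),
$$g_id(xx')=(t-s)\,x\otimes x'\qquad(x\in L_s,\ x'\in M_t).$$

Project onto $V=(L_0\otimes M_1)\oplus(L_1\otimes M_0)$, and change the sign on the second summand. This gives a derivation $\delta:eAe\to V$ that is left inverse to multiplication $V\to eAe$. So $V$ embeds in $J^2$, and
$$eAe=\ker\delta\oplus V. \tag{13}$$
The subalgebra $\ker\delta$ contains $L_0M_0$, $L_1M_1$ and all $e_j$ with $j\ne i$.

Choose a presentation of $A$ in which the arrows into $i$ lie in $L_0\cup L_1$, the arrows out of $i$ lie in $M_0\cup M_1$, and all other arrows lie in $\ker\delta$. Form $\hat Q$ by splitting $i$ into two vertices $i_0,i_1$ accordingly. Neither is isolated. Let $\hat I$ be the ideal spanned by the linear combinations of parallel paths of $\hat Q$ that vanish in $A$.

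We check that $f(\hat I)$ generates $I$. A relation ending at $i$ is a sum of two parts, ending at $i_0$ and at $i_1$. Their values lie in $L_0$ and $L_1$, so both parts belong to $\hat I$. Relations starting at $i$ are treated in the same way.

Any other relation has the form $\rho'+\rho_{01}+\rho_{10}$. Here $\rho'$ consists of the paths that lift to $\hat Q$, and $\rho_{st}$ of the paths that enter $i_s$ and leave $i_t$. The value of $\rho'$ lies in $\ker\delta$. By (13), $\rho'\in\hat I$, and $\rho_{st}$ lies in the kernel of the map to $L_s\otimes M_t$. That kernel is contained in $\hat Ie_{i_s}\otimes e_{i_t}k\hat Q+k\hat Qe_{i_s}\otimes e_{i_t}\hat I$. This proves the lemma. ∎

*Proof of Theorem B.* By [ABIS, Lemma 4.3], $E$ is a direct sum of $n_{B,C}$ nonzero bimodules. So $n_{B,C}\le m$ by Theorem A.

Next, give old arrows degree $0\in\mathbb Z^{N_W}$. Give a new arrow the $s$-th basis vector as its degree if it occurs in the $s$-th class of cycles. Every cyclic derivative of $W$ is homogeneous, so every strongly minimal relation is homogeneous. Equivalent new arrows thus have equal degrees. Each class of cycles contains a new arrow, so $N_W\le n_{B,C}$.

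It remains to make choices with $N_W\ge m$. Take a splitting of $C$ with $|\hat Q_0|$ maximal. One exists because $|\hat Q_0|\le2|Q_1|$.

We claim that $\Omega_A$ is indecomposable for every connected component $A$ of $\hat C$. Otherwise Lemma 6.2 splits one more vertex, after a change of presentation of $\hat C$. Such a change is given by an automorphism of $k\hat Q$ fixing the vertices. The same substitution of arrows defines an automorphism of $kQ$, and hence a change of presentation of $C$. We would obtain a splitting of $C$ with more vertices, a contradiction.

By Lemma 6.1, at least $m$ components of $\hat C$ have nonprojective $\Omega$. These components have nonzero ideals of relations. So $Q$ has subquivers $Q^1,\dots,Q^q$ with pairwise disjoint arrow sets, where $q\ge m$, such that the spaces $I\cap kQ^s$ are nonzero and together generate $I$.

Each $I\cap kQ^s$ is spanned by its elements of minimal support, which are strongly minimal relations. Choose a minimal generating set $R$ of $I$ among these relations. Setting all arrows outside $Q^s$ equal to zero shows that $R$ must meet $kQ^s$, for every $s$. Cycles of $W$ coming from different $Q^s$ share no arrow. Hence $N_W\ge q\ge m$. ∎

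## 7. Proof of Theorem C

**Reduction to $\operatorname{Ext}^1_{C^e}(E,E)$.** Let $M$ be a $C$-bimodule, regarded as a $B$-bimodule. The decomposition of Cibils, Marcos, Redondo and Solotar ([CMRS]; see also [AGST, Proposition 3.1]) gives
$$\mathrm H^1(B,M)=\mathrm H^1(C,M)\oplus\operatorname{Hom}_{C^e}(E,M),$$
$$\mathrm H^2(B,M)=\mathrm H^2(C,M)\oplus\operatorname{Ext}^1_{C^e}(E,M)\oplus\operatorname{Hom}_{C^e}(E\otimes_CE,M).$$

The proof of Lemma 2.1(c), shifted once more, shows that $\mathrm H^2(C,E)=0$. Together with Lemma 2.1 and $\mathrm{HH}^2(C)=0$, this gives
$$\mathrm H^1(B,C)=\mathrm{HH}^1(C),\qquad \mathrm H^2(B,C)=0,\qquad \mathrm H^2(B,E)=\operatorname{Ext}^1_{C^e}(E,E).$$
Since $\varphi$ is onto, the long exact sequence of $0\to E\to B\to C\to0$ yields
$$\mathrm{HH}^2(B)\cong\operatorname{Ext}^1_{C^e}(E,E).$$

**Comparison with $\operatorname{Tor}$.** Apply $\operatorname{Hom}_{C^e}(-,E)$ to the complex $F_0^*\to F_1^*\to F_2^*$. The result is $E\otimes_{C^e}F_\bullet$. So $\operatorname{Tor}_1^{C^e}(E,C)$ consists of the maps $\sigma:F_1^*\to E$ vanishing on $\operatorname{Im}d_1^*$, modulo those factoring through $d_2^*$. The space $\operatorname{Ext}^1_{C^e}(E,E)$ has the same description, with $\ker d_2^*$ in place of $\operatorname{Im}d_1^*$. We show that a map $\sigma$ vanishing on $\operatorname{Im}d_1^*$ also vanishes on $\ker d_2^*$.

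Lift $\sigma$ to a map $\xi_2^*:F_1^*\to F_2^*$, dual to some $\xi_2:F_2\to F_1$. Since $\sigma d_1^*=0$, there is $\xi_1:F_1\to F_0$ with $d_1\xi_2=\xi_1d_2$. Up to sign, $(\xi_1,\xi_2)$ defines a morphism $\xi:C\to C[1]$ in $D(C^e)$.

An element $\theta\in\ker d_2^*$ defines a morphism $C\to C^e[1]$. The value $\sigma(\theta)=[\theta\xi_2]\in\operatorname{Ext}^2_{C^e}(C,C^e)$ is, up to sign, the composite $\theta[1]\circ\xi$.

By (7), $\theta$ corresponds to a morphism $\hat\theta:DC\to C[1]$ in $D(C)$. The composite corresponds to $\hat\theta[1]\circ\xi_{DC}$, where $\xi_Y=Y\otimes^L_C\xi:Y\to Y[1]$ is natural in $Y$. By naturality,
$$\hat\theta[1]\circ\xi_{DC}=\xi_{C[1]}\circ\hat\theta=0,$$
because $\operatorname{Ext}^1_C(C,C)=0$. Thus $\sigma(\theta)=0$, and $\operatorname{Ext}^1_{C^e}(E,E)\cong\operatorname{Tor}_1^{C^e}(E,C)$.

**Conclusion.** Auslander's formula $\operatorname{Tor}_1(\operatorname{Tr}M,X)\cong\underline{\operatorname{Hom}}(M,X)$ [AB] gives
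$$\mathrm{HH}^2(B)\cong\underline{\operatorname{Hom}}_{C^e}(\Omega,C).$$
A map $\Omega\to C$ factors through a projective exactly when it factors through $C\otimes_SC\to C$. So this space is $\operatorname{coker}\mu$, which is $\mathrm{HH}^1(k\Delta_T)$ by (12). Its dimension is $b(\Delta_T)+\#\{\text{bypasses of }\Delta_T\}$, and this is zero exactly when $\Delta_T$ is a forest. ∎

**Corollary.** *If $B$ is tame or $\Delta$ is a tree, then $\mathrm{HH}^2(B)=0$. If $\Delta$ is wild, is not a tree and has at least three vertices, then some cluster-tilted algebra of type $\Delta$ has $\mathrm{HH}^2\ne0$.*

*Proof.* Subquivers of trees are forests. A Euclidean quiver has no regular tilting module, and its proper full subquivers are forests. A connected wild quiver with at least three vertices has a regular tilting module $T$ [R3], and then $\Delta_T=\Delta$. ∎

## 8. Examples

**A tame example from [ARS].** Let $C$ be the square with two parallel paths $xy$ and $x'y'$, both zero. It is tilted of type $\tilde{\mathbb A}_{2,2}$. Two summands of $T$ are simple regular, two are nonregular, and there are no irreducible maps between summands. So $c(T)=1+1+2+2=6$, $m=6-4=2$ and $\dim \mathrm{HH}^1(B)=3$, as found in [ARS].

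The system $R=\{xy,\ x'y'\}$ gives $N_W=n_{B,C}=2$. The system $R=\{xy+x'y',\ x'y'\}$, whose first relation is not strongly minimal, gives $N_W=n_{B,C}=1$. So some choice is needed in Theorem B.

**A wild example.** Let $\Delta$ be $1\rightrightarrows2\rightrightarrows3$. Then $\mathrm{HH}^1(H)\cong\mathfrak{pgl}_2\times\mathfrak{pgl}_2$. Every cluster-tilted algebra of this type has
$$\mathrm{HH}^1(B)\cong\mathfrak{pgl}_2\times\mathfrak{pgl}_2\times k^m.$$
The space $\mathrm{HH}^2(B)$ has dimension $6$ if $T$ is regular, dimension $3$ if $\Delta_T$ is a Kronecker quiver, and dimension $0$ otherwise.

## References

[AB] M. Auslander, M. Bridger, *Stable module theory*, Mem. Amer. Math. Soc. 94 (1969).

[ABDLS] I. Assem, J. C. Bustamante, J. Dionne, P. Le Meur, D. Smith, *Representation theory of partial relation extensions*, arXiv:1604.01269.

[ABIS] I. Assem, J. C. Bustamante, K. Igusa, R. Schiffler, *The first Hochschild cohomology group of a cluster-tilted algebra revisited*, arXiv:1209.2146.

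[ABS] I. Assem, T. Brüstle, R. Schiffler, *Cluster-tilted algebras as trivial extensions*, Bull. London Math. Soc. 40 (2008).

[ABTV] I. Assem, J. C. Bustamante, S. Trepode, Y. Valdivieso, *From the potential to the first Hochschild cohomology group of a cluster tilted algebra*, arXiv:1905.06619.

[AGST] I. Assem, M. A. Gatica, R. Schiffler, R. Taillefer, *Hochschild cohomology of relation extension algebras*, arXiv:1507.06142.

[AR] I. Assem, M. J. Redondo, *The first Hochschild cohomology group of a schurian cluster-tilted algebra*, arXiv:0712.2962.

[ARS] I. Assem, M. J. Redondo, R. Schiffler, *On the first Hochschild cohomology group of a cluster-tilted algebra*, arXiv:1204.1607.

[CMRS] C. Cibils, E. Marcos, M. J. Redondo, A. Solotar, *Cohomology of split algebras and of trivial extensions*, Glasgow Math. J. 45 (2003).

[GG] R. Gordon, E. L. Green, *Graded Artin algebras*, J. Algebra 76 (1982).

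[H1] D. Happel, *Triangulated categories in the representation theory of finite dimensional algebras*, LMS Lecture Note Series 119 (1988).

[H2] D. Happel, *Hochschild cohomology of finite-dimensional algebras*, Lecture Notes in Math. 1404 (1989).

[HR] D. Happel, C. M. Ringel, *Tilted algebras*, Trans. Amer. Math. Soc. 274 (1982).

[K1] B. Keller, *Hochschild cohomology and derived Picard groups*, J. Pure Appl. Algebra 190 (2004).

[K2] B. Keller, *Deformed Calabi–Yau completions*, J. reine angew. Math. 654 (2011).

[L] S. Ladkani, *Hochschild cohomology of the cluster-tilted algebras of finite representation type*, arXiv:1205.0799.

[Ric] J. Rickard, *Derived equivalences as derived functors*, J. London Math. Soc. 43 (1991).

[R1] C. M. Ringel, *Exceptional modules are tree modules*, Linear Algebra Appl. 275/276 (1998).

[R2] C. M. Ringel, *The preprojective algebra of a quiver*, in Algebras and Modules II, CMS Conf. Proc. 24 (1998).

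[R3] C. M. Ringel, *The regular components of the Auslander–Reiten quiver of a tilted algebra*, Chinese Ann. Math. Ser. B 9 (1988).
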